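\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\begin{document}

\title{Deterministic optical quantum error correction with polarizing beam splitters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An optical receiver is presented that corrects arbitrary polarization errors on any $t$ transmitted photons, exactly and with unit probability, and delivers the qubit on a single undetected photon. It uses polarizing beam splitters, wave plates, photon counters and feed-forward, but no controlled-NOT operations and no photons of its own. Nine photons suffice for $t=1$, and $O(t^\gamma)$ suffice in general, where $\gamma=\log_3 6\approx1.631$. We prove that this exponent is optimal for receivers based on beam-splitter parity checks.
\end{abstract}

\maketitle

Quantum error correction \cite{SHO95,STE96,CAL96} allows an unknown state to be recovered perfectly after a limited number of its carriers have been disturbed. Photons are the natural carriers for communication, but the usual recovery circuits need gates between them that linear optics cannot perform with certainty. Bouwmeester \cite{BOU01} showed that, given an entangled source, a polarizing beam splitter (PBS) is enough to \emph{reject} a single \emph{bit-flip} error, and asked whether phase errors can be rejected as well. Bit-flip rejection has since been developed further \cite{WAN04} and demonstrated \cite{CHE06}.

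Several linear-optical methods now deal with general errors, each at a price. Purification with PBSs \cite{PAN01,LOB26} is probabilistic. Deterministic time-bin schemes \cite{KAL05} need the same noise on both bins, and continuous-variable codes \cite{BRA98} become exact only at infinite squeezing. Teleported gates \cite{KNI01} and logical Bell measurements \cite{EWE16,LEE19} retain a nonzero failure probability at every finite size, also in the recently found optimal versions \cite{REI26}. Graph codes decoded by single-photon measurements \cite{VAR06,BEL23} tolerate loss, but their error rate cannot fall below that of the photon which serves as the output \cite{BEL23}. In this Letter we show that PBSs suffice to \emph{correct arbitrary errors on any $t$ photons with no failure probability at all}, and we determine how many photons this takes, up to a constant factor. To our knowledge no exact and deterministic linear-optical receiver of finite size was known, even for $t=1$.

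In order to state the result we first describe the tools of the receiver, Bob. Let $\ket0$ and $\ket1$ denote horizontal and vertical polarization, $X,Y,Z$ the Pauli operators, $\ket\pm=(\ket0\pm\ket1)/\sqrt2$ and $\ket{\Phi^\pm}=(\ket{00}\pm\ket{11})/\sqrt2$. In a \emph{parity check} \cite{BOU01,PAN01,PIT01}, also called type-I fusion \cite{BRO05}, two photons meet on a PBS and the photons in one output arm are counted in the $\ket\pm$ basis. The inputs $\ket{01}$ and $\ket{10}$ give zero or two counts. The check then \emph{fails} and both photons are discarded. The inputs $\ket{00}$ and $\ket{11}$ give one count. The check then \emph{passes} and one photon leaves through the other arm. If $Z$ is applied to it after the result $\ket-$, each of the two passing results acts as $F/\sqrt2$, with
\begin{equation}
F=\ket0\bra{00}+\ket1\bra{11}\,.
\end{equation}

Bob receives $n$ photons in separate beams. He may rotate polarizations, perform parity checks and measure photons destructively, choosing each step on the basis of earlier results. In the end he either rejects the transmission or hands out one photon. As in Ref.~\cite{BOU01}, the source of the sender, Alice, and all local optics are taken to be ideal.

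Let $V$ be Alice's encoding and $K$ the operator belonging to a complete record of Bob's results. A scheme \emph{rejects $t$ errors} if an undisturbed transmission is always accepted and
\begin{equation}
KEV\propto\openone \label{exact}
\end{equation}
for every accepted record and every operator $E$ on the polarizations of at most $t$ photons. The constant may be zero. The scheme \emph{corrects $t$ errors} if, in addition, Bob accepts whenever at most $t$ photons were disturbed. By linearity it is enough to consider products of Pauli operators. Coherent errors and interactions with an environment are then covered too.

Our result concerns the smallest photon numbers $n_{\rm rej}(t)$ and $n_{\rm cor}(t)$ for the two tasks. \emph{With $\gamma=\log_36$ and an absolute constant $C$, for all $t\ge1$,}
\begin{equation}
(t+1)^\gamma\le n_{\rm rej}(t)\le n_{\rm cor}(t)\le C\,t^\gamma\,. \label{main}
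\end{equation}
\emph{Moreover, $n_{\rm rej}(t)\le4t^\gamma$, $n_{\rm rej}(1)=4$ and $n_{\rm cor}(1)\le9$.} Our schemes use no classical communication. We treat a single error first, then general $t$, and finally the lower bound.

Consider the four-qubit code \cite{VAI96} that represents $\ket\Psi=\Psi_0\ket0+\Psi_1\ket1$ by
\begin{equation}
\ket{\overline\Psi}=\Psi_0\ket{\Phi^+}\ket{\Phi^+}+\Psi_1\ket{\Phi^-}\ket{\Phi^-}\,. \label{four}
\end{equation}
Bob checks each of the two pairs, applies a Hadamard rotation $H$ to the two surviving photons, and checks these against each other, as in two rounds of purification \cite{PAN01}. Since $F\ket{\Phi^\pm}=\ket\pm$, an undisturbed state passes all three checks and yields $\ket\Psi$. An $X$ or $Y$ error on one photon fails the first check it meets. A $Z$ error passes that check, is turned into $X$ by $H$, and fails the last one. One error is thus rejected.

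A failed check, however, destroys the photons and may reveal the qubit. The remedy is to arrange that the qubit can then be collected elsewhere. Alice sends the nine-photon state
\begin{equation}
\frac12\sum_{u,v=0}^1\ket{u,u,v,v,u\oplus v}_{1\ldots5}\;\ket{\overline{Z^vX^u\Psi}}_{6\ldots9}\,, \label{nine}
\end{equation}
and Bob begins with the three checks on photons 6--9, as shown in Fig.~\ref{ninefig}.

\begin{figure}
\setlength{\unitlength}{1mm}
{\footnotesize
\begin{picture}(84,53)
\put(0,47){1}\put(7,48){\vector(1,0){33}}
\put(40,44){\framebox(43,8){\shortstack{passed: measure $Z$\\ failed: correct and output}}}
\put(0,36){2--5}\put(7,37){\vector(1,0){33}}
\put(40,33){\framebox(43,8){\shortstack{passed: measure $Z$\\ failed: measure $X$}}}
\put(0,25){6}\put(0,19){7}\put(0,9){8}\put(0,3){9}
\multiput(4,20)(0,6){2}{\vector(1,0){6}}
\multiput(4,4)(0,6){2}{\vector(1,0){6}}
\multiput(10,2)(0,16){2}{\framebox(10,10){PBS}}
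\multiput(20,7)(0,16){2}{\vector(1,0){5}}
\multiput(25,4)(0,16){2}{\framebox(6,6){$H$}}
\multiput(31,7)(0,16){2}{\vector(1,0){5}}
\put(36,4){\framebox(10,22){PBS}}
\put(46,15){\vector(1,0){7}}
\put(53,11){\framebox(30,8){\shortstack{passed: correct\\ and output}}}
\end{picture}}
\caption{Receiver that corrects any error on one of nine photons. Each box marked PBS is a parity check, including its photon counters. The three checks come first. If all pass, the qubit emerges from the last one. If any fails, the error is known to lie among photons 6--9 and the qubit is recovered on photon 1.}
\label{ninefig}
\end{figure}

Suppose that all checks pass. Then photons 6--9 carried no error. Bob measures photons 1--5 in the $\ket0,\ket1$ basis. The words $00000$, $11001$, $00111$ and $11110$ differ pairwise in at least three places, so the nearest word gives $u$ and $v$ in spite of one error. Applying $X^uZ^v$ to the surviving photon restores $\ket\Psi$.

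Suppose instead that a check fails. Then photons 1--5 carry no error. Bob measures photons 2--5 in the $\ket\pm$ basis, with results $(-1)^{s_2},\ldots,(-1)^{s_5}$. These measurements commute with everything that happened to photons 6--9, so we may apply them directly to (\ref{nine}). Put $\mu=s_2\oplus s_5$ and $\nu=s_3\oplus s_4\oplus s_5$. Using $\sum_v(-1)^{v\nu}Z^v=2\ket\nu\bra\nu$, the remaining state is proportional to
\begin{equation}
\sum_{u,v}(-1)^{u\mu+v\nu}\ket u_1\ket{\overline{Z^vX^u\Psi}}=2\,Z^\mu X^\nu\ket\Psi_1\,\ket{\overline\nu}\,.
\end{equation}
The destroyed photons factor out, and $X^\nu Z^\mu$ restores $\ket\Psi$ on photon 1. Bob therefore succeeds in both cases, and $n_{\rm cor}(1)\le9$.

To reject more errors we arrange the checks in a tree. We say that $r$ photons are \emph{merged} when they are reduced to one by $r-1$ successive checks, after which a fixed rotation $R$ is applied that takes $X\to Y\to Z\to X$. The received photons have level 0, and a photon of level $\ell+1$ is obtained by merging $r_\ell$ photons of level $\ell$. It descends from $m_{\ell+1}=r_\ell m_\ell$ received photons, with $m_0=1$. Alice uses the reverse map, a concatenation of repetition codes, so that without errors every check passes.

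Let $x_\ell,y_\ell,z_\ell$ be the least numbers of faulty photons that produce an undetected $X$, $Y$ or $Z$ error at level $\ell$, and suppose $x_\ell\le y_\ell$. The checks of a merger pass only if none or all of its inputs carry an $X$ or $Y$. If none does, the only possible output error before $R$ is $Z$, and it needs a $Z$ on some input. If all do, the output error is $X$ or $Y$ according to whether the number of $Y$'s is even or odd. Including $R$,
\begin{equation}
(x_{\ell+1},y_{\ell+1},z_{\ell+1})=\big(z_\ell,\;r_\ell x_\ell,\;(r_\ell-1)x_\ell+y_\ell\big)\,. \label{rec}
\end{equation}
We choose $r_0,r_1,r_2,\ldots=2,2,3,2,3,2,3,\ldots$. Starting from $(1,1,1)$, this gives for $j\ge0$
\begin{equation}
\begin{array}{lll}
\ell=2j+1:& m_\ell=2\cdot6^j,& (x_\ell,y_\ell,z_\ell)=3^j(1,2,2),\\[2pt]
\ell=2j+2:& m_\ell=4\cdot6^j,& (x_\ell,y_\ell,z_\ell)=3^j(2,2,3).
\end{array} \label{levels}
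\end{equation}
Let $L$ be the first level with $x_L>t$. The tree of level $L$ rejects $t$ errors, and (\ref{levels}) shows that $m_L\le4x_{L-1}^\gamma\le4t^\gamma$.

Changing the basis between parity checks goes back to recurrence purification \cite{DEU96}, and unbalanced sequences of checks in three bases were used by Gidney \cite{GID23}. The case $r_\ell\equiv2$ of (\ref{rec}) is the code of Sommers, Huse and Gullans \cite{SOM24}. Its distance grows as $n^{0.605}$, which they found to be optimal for Clifford gates on a balanced binary tree. Alternating pairs and triples raises this to $n^{1/\gamma}\approx n^{0.613}$.

We now turn rejection into correction at a constant-factor cost. Bob needs spare photons, and he must be free to decide which ones to merge after seeing where checks have failed. With a two-way classical channel, Alice could keep entangled partners and measure their parities on request \cite{DEU96,AMB06}. Instead she sends qubits that let Bob switch those measurements on or off himself, in the manner of measurement-based protocols \cite{RAU01,ZWE12,FOW12}. Protecting every switch against $t$ errors would be too expensive. The point of the construction is that a switch need only be as reliable as the photons whose merger it controls.

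Alice takes $M_\ell$ qubits, called \emph{slots}, for each level $\ell=0,\ldots,L$. The numbers are fixed from the top, starting with $M_L=2$. The slots of level $\ell+1$ are divided into $\lceil M_{\ell+1}/(\ell+1)^2\rceil$ groups of at most $(\ell+1)^2$ members. A group with $g$ members is given its own $r_\ell g+r_\ell-1$ slots of level $\ell$. Each slot of level 0 starts in the state $\ket{\Phi^+}$ with a \emph{carrier} photon, and all other slots start in $\ket+$.

The preparation proceeds in stages $\ell=0,\ldots,L-1$. In stage $\ell$, Alice takes one \emph{switch} qubit for each pair of a lower slot $u$ (level $\ell$) and an upper slot $w$ (level $\ell+1$) in the same group. The switch starts in $\ket+$ and controls the operation $Z_uZ_w$. She ends the stage by applying the complex conjugate $R^*$ to every upper slot. After the last stage she connects the input qubit $\ket\Psi$ to each of the two top slots by one more switch.

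The carriers are sent as they are. Every other qubit is sent as a \emph{block} of photons in a Calderbank-Shor-Steane code. For every $D$ there is such a code with distance at least $D$ and at most $C_0D$ photons, where $C_0$ is an absolute constant \cite{CAL96}. Bob can read its logical $X$ or $Z$ by measuring every photon in that basis and decoding classically. A Pauli error can at most invert the value he infers, and this takes at least $D/2$ faulty photons. The switches and lower slots of stage $\ell$ get $D=4z_{\ell+1}$. The remaining five qubits, namely the input, the top slots and their two switches, get $D=2t+1$.

Bob works through the same stages. His readings in stage $\ell$ commute with Alice's gates of later stages, so in the analysis we may postpone those gates. A slot is called \emph{live} if Bob has obtained a photon for it; all slots of level 0 are live. We will see that a live slot and its photon are in the state $\ket{\Phi^+}$, up to a Pauli error on the photon.

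In each group of stage $\ell$, Bob assigns $r_\ell$ live lower slots to each of as many upper slots as he can, using no lower slot twice. He reads the switches of the assigned pairs in the $X$ basis, the other switches in the $Z$ basis, and the lower slots in the $X$ basis.

A switch read in the $Z$ basis with result $\ket j$ merely applies $(Z_uZ_w)^j$. Bob compensates by applying $Z^j$ to the photon of $u$ and to one photon assigned to $w$, where these exist. A switch read in the $X$ basis with result $(-1)^k$ projects onto $Z_uZ_w=(-1)^k$. If $X_u=(-1)^s$ is then found, and $p$ is the photon of $u$, the combined effect is
\begin{equation}
\ket i_w\ket{\Phi^+}_{up}\;\longrightarrow\;\tfrac12(-1)^{s(i\oplus k)}\ket i_w\ket{i\oplus k}_p\,, \label{copy}
\end{equation}
and $Z^sX^k$ turns this into $\ket i_w\ket i_p$, up to a factor independent of $i$. Thus $w$ and its $r_\ell$ photons end up in the state $\ket{0\cdots0}+\ket{1\cdots1}$. Earlier Pauli errors stay on their photons, and wrong readings add further Pauli errors.

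Bob now merges these photons. If a check fails, $w$ has \emph{failed} and is not used again. Otherwise $w$ is live and has the stated form, since $R^*\otimes R$ leaves $\ket{\Phi^+}$ unchanged. Failed and unused slots are not entangled with the live ones.

After the last stage Bob picks a live top slot and performs step (\ref{copy}) once more, with the input qubit in the role of $w$ and the other switch read in the $Z$ basis. If the photon of that slot has no error, this gives $\Psi_0\ket{00}+\Psi_1\ket{11}$. Reading the input qubit in the $X$ basis then leaves $\ket\Psi$ on the photon, up to a known $Z$. The last five blocks are never misread, so it remains to show that a live top slot exists and that its photon has no error.

For this purpose we charge each fault on a carrier or in a slot's block to that slot. A fault in a switch block is charged half to each end of the switch. The \emph{weight} of a slot is the total charge on it and on all slots merged into it, directly or indirectly. We claim:

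(i) a live slot of level $\ell$ with error $X$, $Y$ or $Z$ has weight at least $x_\ell$, $y_\ell$ or $z_\ell$, respectively;

(ii) a failed slot of level $\ell+1$ has weight at least $x_\ell$.

Statement (i) is clear at level 0. Assume it at level $\ell$ and consider an upper slot $w$ to which lower slots were assigned. The only readings of stage $\ell$ that affect it are those of its assigned lower slots, and of the switches ending on these or on $w$. If one of them is wrong, that block holds at least $2z_{\ell+1}$ faults. Then $w$ has weight at least $z_{\ell+1}$, which is enough for both claims. If none is wrong, the photons enter the merger with their earlier errors. A failure then requires an $X$ or $Y$ on some input, which gives (ii), and the argument leading to (\ref{rec}) gives (i).

No weight exceeds $t<x_L$, so by (i) a live top slot has no error. Now let $f_\ell$ be the number of failed slots of level $\ell$, and $e_\ell$ the number that are not live. Different failed slots descend from disjoint sets of slots, so (ii) gives $\sum_\ell f_{\ell+1}x_\ell\le t$. A group in which $e$ lower slots are not live leaves $\lfloor e/r_\ell\rfloor$ upper slots unassigned, thanks to its $r_\ell-1$ spares. Hence $e_{\ell+1}\le e_\ell/r_\ell+f_{\ell+1}$, with $e_0=0$. From one level to the next, $m_\ell$ at least doubles and $x_\ell$ at most doubles, so $m_{\ell+1}/x_\ell$ is nondecreasing. Therefore
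\begin{equation}
e_L\le\sum_{\ell=0}^{L-1}\frac{m_{\ell+1}}{m_L}f_{\ell+1}\le\frac{t}{x_{L-1}}<\frac{x_L}{x_{L-1}}\le2\,,
\end{equation}
and at least one of the two top slots is live. The scheme corrects $t$ errors.

To count the photons, note that
\[
M_\ell+1\le r_\ell(M_{\ell+1}+1)\left[1+(\ell+1)^{-2}\right].
\]
Since $\prod_{k\ge1}(1+k^{-2})=\sinh(\pi)/\pi<4$, we have $M_\ell\le12m_L/m_\ell$. Stage $\ell$ has at most $M_\ell[1+(\ell+1)^2]$ blocks, so
\begin{align}
n\le{}&12m_L+5C_0(2t+1)\nonumber\\
&+48C_0\,m_L\sum_{\ell\ge0}\left[1+(\ell+1)^2\right]\frac{z_{\ell+1}}{m_\ell}\,.
\end{align}
By (\ref{levels}), the ratio $z_{\ell+1}/m_\ell$ halves every two levels from $\ell=1$ on. The sum converges, which proves the upper bound in (\ref{main}).

One might hope to save photons by using irregular trees, other wave-plate settings, or states that are not stabilizer states. We now show that none of this improves the exponent. The proof holds even if Alice sends a noiseless classical message and Bob can make arbitrary \emph{joint} destructive measurements. In that case we fix one message and one nonzero Kraus operator $V$ of the encoding, and refine Bob's measurements to rank one.

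Take a scheme that rejects $t$ errors, and run it without errors on half of a maximally entangled pair. We follow one record of nonzero probability, choosing a failing result at every check that \emph{can} fail. Bob must accept this record. His output descends from $m\le n$ received photons through a tree of rotations and passed checks. Thus $K\propto T\otimes\bra\phi$, where $\bra\phi$ acts on the other photons, $T$ is composed of rotations and factors $F$, and $TT^\dagger=\openone$.

Every check in $T$ was certain to pass, so the state entering it was invariant under $F^\dagger F$. This remains true if all operations on the other photons are applied first. Hence $T$ preserves the norm on the range of $W=(\openone\otimes\bra\phi)V$, that is, $W=T^\dagger TW$. By (\ref{exact}), $TW$ is a nonzero multiple of $\openone$. It follows that $W\propto T^\dagger$, and so
\begin{equation}
TET^\dagger\propto\openone \label{tree}
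\end{equation}
for every $E$ acting on at most $t$ of the $m$ photons.

For any such tree $T$, consider the Bloch vectors of the operators $TET^\dagger$, where $E$ is a real linear combination of Pauli products on at most $k$ photons each. We say that these vectors are \emph{available at cost $k$}. They form a subspace of $\mathbb R^3$, which is all of $\mathbb R^3$ for $k=m$. Let $a\le b\le c$ be the least costs at which its dimension is at least 1, 2 and 3. We will prove
\begin{equation}
m\ge S(a,b,c)\equiv(ac)^\beta b^{1-\beta}\,,\qquad\beta=\log_32\,. \label{potential}
\end{equation}
Equation (\ref{tree}) says that $a\ge t+1$, so (\ref{potential}) yields $n\ge(t+1)^{1+\beta}=(t+1)^\gamma$. For unordered arguments we define $S$ by sorting them first. It is then nondecreasing in each argument.

A single photon has $m=S=1$, and rotations change neither side of (\ref{potential}). For the induction step let $T=F(T_1\otimes T_2)$. Write the Bloch vector of a traceless Hermitian $A$ as $(\xi,\zeta)$, with $\xi=\bra1A\ket0$ and $\zeta=\bra0A\ket0$. Traces can be removed at no cost, because $T_iT_i^\dagger=\openone$. The matrix $F(A_1\otimes A_2)F^\dagger$ is the entrywise product of $A_1$ and $A_2$. Therefore $A_1\otimes\openone$, $\openone\otimes A_2$ and $A_1\otimes A_2$ yield the Bloch vectors
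\begin{equation}
(0,\zeta_1)\,,\qquad(0,\zeta_2)\,,\qquad(\xi_1\xi_2,0)\,. \label{schur}
\end{equation}

For each $T_i$ choose a basis of $\mathbb R^3$ whose members are available at its three costs. Expanding the determinant along the $\zeta$ column shows that one member has $\zeta\ne0$ while the other two have $\xi$'s that are independent over the reals. Call the cost of the first $z_i$ and those of the others $x_i\le y_i$; from here on the index labels the subtree. Put $z=\min_iz_i$ and $\delta=\min_i(y_i-x_i)$. By (\ref{schur}), $T$ has three independent vectors available at costs $z$, $x_1+x_2$ and $x_1+x_2+\delta$. With $h(x)=S(x,x+\delta,z)$, the value of $S$ for $T$ is thus at most $h(x_1+x_2)$. Also $h(x_i)\le S(x_i,y_i,z_i)$, which by induction is at most the number of photons in $T_i$. It is therefore enough to prove
\begin{equation}
h(x_1+x_2)\le h(x_1)+h(x_2) \label{sub}
\end{equation}
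for all real $x_1,x_2,z>0$ and $\delta\ge0$.

We have $h(x)=[x(x+\delta)z]^\beta\,{\rm med}(x,x+\delta,z)^{1-2\beta}$, where med is the median and $2\beta>1$. Let $x=x_1+x_2$. The ratio ${\rm med}(x,x+\delta,z)/{\rm med}(x_i,x_i+\delta,z)$ is nonincreasing in $z$ for $z\le x$ and nondecreasing for $z\ge x$. Both ratios $h(x_i)/h(x)$ are therefore smallest at $z=x$. By homogeneity we may set $z=x=1$, $x_1=p$ and $x_2=q=1-p\le\frac12$. In terms of $\theta=1/(1+\delta)$,
\begin{equation}
\frac{h(p)}{h(1)}=\begin{cases}p^\beta(1-q\theta)^{1-\beta}\theta^{2\beta-1},&\delta\le q,\\ p^\beta(1-q\theta)^\beta,&\delta\ge q,\end{cases}
\end{equation}
and likewise with $p$ and $q$ exchanged. Both expressions are concave in $\theta$, being products of powers of nonnegative affine functions with positive exponents of sum $\beta<1$. So (\ref{sub}) need only be checked at the end points of the pieces, $\delta=0,q,p,\infty$. At $\delta=0$ and $\delta\to\infty$ it reads $1\le p+q$ and $1\le p^\beta+q^\beta$, which hold. At $\delta=q$ and $\delta=p$ it reads
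\begin{align}
(1-q)^\beta+2^{1-\beta}q-(1+q)^\beta&\ge0\,,\label{first}\\
q^\beta+G(p)&\ge0\,,\label{second}
\end{align}
where $G(p)=(2p^2)^\beta-(1+p)^\beta$.

The left side of (\ref{first}) has second derivative $\beta(\beta-1)[(1-q)^{\beta-2}-(1+q)^{\beta-2}]\le0$. It vanishes at $q=0$ and, because $3^\beta=2$, at $q=\frac12$. This proves (\ref{first}).

For (\ref{second}) we use that $G$ is convex and lies above its tangents. The tangent at $p=1$ gives $G\ge-\frac32\beta2^\beta q\ge-\frac32q$, as $\beta2^\beta<0.98$. This settles $q\le\frac13$, where $q^\beta\ge3^{1-\beta}q=\frac32q$. The tangent at $p=\frac12$ gives
\begin{equation}
q^\beta+G(p)\ge q^\beta-2^{-\beta}\left[1-\tfrac83\beta\left(\tfrac12-q\right)\right].
\end{equation}
The right side is concave in $q$. It is zero at $q=\frac12$ and equals $\frac12-2^{-\beta}(1-4\beta/9)>0.03$ at $q=\frac13$, so it is nonnegative in between. This completes the proof of (\ref{main}). Since $2^\gamma>3$, it also shows that the four photons of (\ref{four}) are the minimum for rejecting one error.

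We briefly consider what the result means for communication. As in Ref.~\cite{BOU01}, Alice need not encode an unknown state. Applied to half of $\ket{\Phi^+}$, each of our encodings gives one fixed stabilizer state of $n+1$ photons. She keeps one photon and then shares a perfect pair with Bob, to be used for teleportation \cite{BEN93} or key distribution. A third party acting on the polarizations of at most $t$ photons can neither become correlated with that pair nor prevent its delivery. No claim is made about attacks on more photons. If each photon is disturbed independently with probability $P$, the nine-photon scheme leaves an error with probability at most $36P^2$. Because it always delivers a photon, it can be concatenated with itself, and the error then tends to zero for $P<1/36$.

So far only polarization errors have been discussed. In the rejection schemes, $n-1$ counts together with the eventual detection of the output show that no photon was lost. Loss cannot be corrected exactly, however. Equal loss in all beams commutes with passive optics, so the output beam cannot be guaranteed to hold a photon \cite{BER10}. An experiment on the nine-photon scheme would need a source of the state (\ref{nine}), counters that distinguish one photon from two, and delay lines for the feed-forward between the checks. Faults in these components are not covered by our analysis.

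Finally we point out the scope of the two ideas used here. First, a check that destroys its photons upon failure can still be part of a deterministic receiver, provided that it fails only in the presence of an error and that the qubit can then be collected elsewhere. Second, the cost of doing so is set by the tree that produces the output photon, since everything else adds only a constant factor. Our lower bound applies to receivers that combine undetected photons by parity checks. General interferometers with auxiliary photons can decode codes of length $O(t)$ with a small failure probability \cite{KNI01}. Whether they can beat the exponent $\log_36$ without ever failing is an open question.

\end{document}
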